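\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\bV{\mathbb{V}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cV{\mathcal{V}}
\def\pH{{}^{p}\mathcal{H}}
\renewcommand{\d}{{\mathrm d}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title[Morse indices at infinity]{Morse indices at infinity: exact formula and optimal bound}
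\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f-t\ell$ be a general linear Morsification of a polynomial of degree at most $d$ on a complex affine variety. We determine exactly at which attractors at infinity the formula of Maxim and Tib\u ar for the Morse index holds, and we find the index at the remaining ones. We then prove that, on a stratum of dimension $n\ge2$ and degree $\delta$, the largest number of Morse points which can escape to infinity along one fibre is $\delta d^{n}$ minus a term of exact order $d^{\,n-1+1/n}$. No assumption is made on the singularities.
\end{abstract}

\maketitle

\section{Introduction}

A Morsification splits an isolated hypersurface singularity into as many Morse points as its Milnor number. For a polynomial $f$ on an affine variety $X\subset\bC^N$, the Morse points of a general linear Morsification $f_t=f-t\ell$ may also leave every compact set as $t\to0$. Those which stay bounded are described in \cite{MRW, MT1} by vanishing cycles, and in \cite{MT2, Ti} by polar curves.

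Maxim and Tib\u ar \cite{MT2} studied the escaping points. These converge to finitely many \emph{attractors} $(p,\alpha)$, where $p$ lies on the hyperplane at infinity $H^\infty=\{z=0\}$ and $\alpha\in\bP^1$ is the limit of $f$. The number $m_{(p,\alpha),V}$ of Morse points on a stratum $V$ which converge to $(p,\alpha)$ is the \emph{Morse index}. Their main result \cite[Theorem 4.1]{MT2} asserts that
\begin{equation}\label{eq:MT}
m_{(p,\alpha),V}=\sum_{\gamma}\max\bigl\{0,\ \mult(\gamma,\{\tilde f-\alpha z^d=0\})-(d-1)\mult(\gamma,H^\infty)\bigr\}.
\end{equation}
Here $\tilde f$ is the homogenization of $f$ of degree $d$, the sum is over the polar branches at $(p,\alpha)$, and $\alpha z^d$ is omitted if $\alpha=\infty$. We answer the following question:

\smallskip
\noindent\emph{at which attractors does this formula hold, and how large can the Morse index at infinity be for a given degree?}
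\smallskip

The proof of \eqref{eq:MT} uses that a general hyperplane $\{\ell=0\}$ avoids $p$. But $p$ depends on $\ell$, and this can fail for every general $\ell$. In Example \ref{ex:false}, a quartic on $\bC^3$, the formula gives $3$ while the index is $1$. Theorem \ref{t:formula} shows that \eqref{eq:MT} fails precisely when $\alpha$ moves with $\ell$. It gives the index in all cases, with no need to separate the polar branches.

Our main result is Theorem \ref{t:bound}. For every stratum $V$ of dimension $n\ge2$ and degree $\delta$, there are constants $C',C''>0$ such that, for large $d$,
\[
\delta d^n-C'd^{\,n-1+\frac1n}\ \le\ \max_{\deg f\le d,\ \alpha}\ \sum_{p\in H^\infty}m_{(p,\alpha),V}\ \le\ \delta d^n-C''d^{\,n-1+\frac1n}.
\]
For $X=\bC^n$ the same estimates hold for the largest index of a single attractor at infinity. An affine attractor, in contrast, can have index $(d-1)^n$. To our knowledge, the only general estimate available so far was this B\'ezout bound. In two variables, bounds for related Milnor numbers can be found in \cite{GP}, or derived from the orbifold Bogomolov--Miyaoka--Yau inequality \cite{Lan}. We do not determine the best constants. Nor do we find the optimal bound for the sum over all $\alpha$, but Example \ref{ex:total} shows that our upper bound is false for that sum.

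The main step is Theorem \ref{t:genus}, which bounds the genus of a polar curve on a smooth subvariety of a torus linearly by the Euler characteristic of that subvariety. It is proved by writing a Griffiths height as a sum of variances of spectra. Several known ideas enter here. Heights of pencils are computed by Riemann--Roch and by vanishing cycles in \cite{Mo, Pa}, and our boundary formula is of the kind found in \cite{CH}. The variance of the spectrum was introduced by Hertling \cite{He}. For the relation of such second moments to Chern numbers and to degenerations, see \cite{LW, BKL, EF}. The interpolation argument of \S\ref{ss:interp} is a variant of the comparison between multiplicities and log canonical thresholds in \cite{FEM}. The extremal polynomials are built from a system of the type used for the effective Nullstellensatz \cite{Ko}.

\section{Morse indices at attractors at infinity}\label{s:index}

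\subsection{The two kinds of attractors}
Let $V$ be a positive dimensional stratum of $X\subset\bC^N$, where $N\ge2$. We only use that $V$ is smooth, irreducible and locally closed. Let $f$ be a polynomial of degree at most $d$ which is not constant on $V$. A linear function $\ell$ is \emph{general} if it lies in a suitable dense Zariski-open set depending on $f$ and $V$.

The polar curve $\Gamma_V$ is the closure of the set of points of $V$ where $\d f_{|V}\neq0$ and $(\d f\wedge\d\ell)_{|V}=0$. Let $\overline\Gamma_V\subset\bP^N\times\bP^1$ be the closure of its image by $x\mapsto(x,f(x))$. The relation $\d f_{|V}=t\,\d\ell_{|V}$ defines a rational function $t$ on $\Gamma_V$. Its fibres over small non-zero values are the sets of Morse points of $f_t$ on $V$. Therefore
\begin{equation}\label{eq:ordt}
m_{(p,\alpha),V}=\sum_\gamma\max\{0,\ord_\gamma t\},
\end{equation}
the sum being over the branches of $\overline\Gamma_V$ at $(p,\alpha)$. We set $h_\gamma:=\mult(\gamma,H^\infty)$. If $\alpha=\infty$, then $f-\alpha$ stands for $f$, and $\tilde f-\alpha z^d$ for $\tilde f$.

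\begin{theorem}\label{t:formula}
There is a finite set $\cF\subset\bC$, depending only on $f$ and $V$, such that the following holds for general $\ell$ and all $(p,\alpha)\in\overline\Gamma_V$ with $p\in H^\infty$.
\begin{enumerate}
\item[(a)] If $\ell(p)\ne0$, then $\alpha\in\cF\cup\{\infty\}$, and $\ord_\gamma t=\ord_\gamma(f-\alpha)+h_\gamma$ on every branch at $(p,\alpha)$. For all but finitely many $\tau\in\bC$,
\[
m_{(p,\alpha),V}=\mult_{(p,\alpha)}\bigl(\overline\Gamma_V,\{\tilde f-\alpha z^d=0\}\bigr)-\mult_{(p,\alpha)}\bigl(\overline\Gamma_V,\{\tilde f-\tau\ell z^{d-1}=0\}\bigr).
\]
\item[(b)] If $\ell(p)=0$, then $\alpha\in\bC\setminus\cF$ is a non-constant algebraic function of $\ell$, and $\ord_\gamma t=h_\gamma$ on every branch at $(p,\alpha)$. Thus
\[
m_{(p,\alpha),V}=\mult_{(p,\alpha)}\bigl(\overline\Gamma_V,H^\infty\bigr).
\]
\end{enumerate}
Formula \eqref{eq:MT} holds in case {\rm(a)}. In case {\rm(b)} its right hand side is strictly larger than the Morse index.
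\end{theorem}

Case (b) does not occur for $X=\bC^2$, since $p$ would then be a general point of $H^\infty$, where $f$ has a pole. It does occur on $\bC^n$ for all $n\ge3$, and on smooth surfaces, see Example \ref{ex:false}.

\subsection{Proof of Theorem \ref{t:formula}}
We let $\ell$ vary. The variety
\[
\Lambda:=\{(x,\xi)\in V\times(\bC^N)^\vee\mid \xi=\d f\ \text{ on } T_xV\}
\]
is smooth and irreducible of dimension $N$, and $\d f=\sum\xi_i\,\d x_i$ on $\Lambda$. Take a smooth projective model of $\Lambda$ on which $x\in\bP^N$, $f\in\bP^1$ and $[\xi]\in\check\bP^{N-1}$ are morphisms. Its fibre over a general $[\ell]$ is the normalization of $\overline\Gamma_V$. This fibre meets the components $G$ of the preimage of $H^\infty$ transversally and at general points.

Near such a point we have coordinates $(s,a_1,\dots,a_{N-1})$ with $G=\{s=0\}$ and $\xi=t\cdot(a_1,\dots,a_{N-1},1)$. We regard $\ell=\sum_{i<N}a_ix_i+x_N$ as a function of $(s,a)$. Then $\d f=t\,\d\ell-t\sum_{i<N}x_i\,\d a_i$, that is,
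\begin{equation}\label{eq:two}
\partial_sf=t\,\partial_s\ell,\qquad \partial_{a_i}f=t\,(\partial_{a_i}\ell-x_i).
\end{equation}
Put $\mu:=\ord_st$ and $h:=-\min_i\ord_sx_i=h_\gamma>0$. Let $\varphi(a)$ be the constant term of the Laurent expansion of $f$ in $s$.

Suppose that $\ell(p)\ne0$, so that $\ord_s\ell=-h$. The first equation gives $\mu\neq h$ and $\ord_s(f-\varphi)=\mu-h$. If $\mu<h$, then $\alpha=\infty$. If $\mu>h$, then $\alpha=\varphi(a)$, and the second equation shows that $\varphi$ is constant. We define $\cF$ as the set of the constants obtained in this way from the finitely many $G$. In both cases $\mu=\ord_\gamma(f-\alpha)+h$. For almost all $\tau$ we have $\ord_\gamma(f-\tau\ell)=\min\{\ord_\gamma f,-h\}$, hence
\[
\max\{0,\mu\}=\ord_\gamma(f-\alpha)-\ord_\gamma(f-\tau\ell).
\]
Together with \eqref{eq:ordt}, this proves (a).

Suppose that $\ell(p)=0$, so that $\ord_s\ell>-h$. The first equation gives $\ord_s(f-\varphi)>\mu-h$. Since $x_N=\ell-\sum_{i<N}a_ix_i$, there is $i<N$ with $\ord_sx_i=-h$. For this $i$, the second equation shows that $\partial_{a_i}\varphi$ has order exactly $\mu-h$ in $s$. But it does not depend on $s$. Hence $\mu=h$, and $\alpha=\varphi(a)$ is not constant. For general $\ell$ it lies outside $\cF$, which proves (b).

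Finally, the term of $\gamma$ in \eqref{eq:MT} is $\max\{0,\ord_\gamma(f-\alpha)+h\}$. It is correct in case (a), and it exceeds $h$ in case (b). \qed

\section{Heights and spectra}\label{s:height}

\subsection{Griffiths heights}
We use Saito's mixed Hodge modules \cite{Sa}, see also \cite{Sc}. A \emph{variation} means an admissible, graded polarizable variation of mixed Hodge structure with quasi-unipotent local monodromies. The \emph{Hodge indices} of a mixed Hodge structure are the integers $p$, each counted $\dim\Gr_F^p$ times. We write $\chi^p=\sum_i(-1)^i\dim\Gr^p_FH^i$. Throughout this section we fix a number $c\in\frac12\bZ$.

Let $\bV$ be a variation on the complement of a simple normal crossing divisor $D=\sum D_i$ in a smooth projective variety. Let $\cV$ be its Deligne extension, whose residues $R_i$ have eigenvalues in $[0,1)$. We recall the following facts from \cite[\S3]{Sa} and \cite[Appendix B]{EV}.

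The sheaves $\cE^p:=\Gr_F^p\cV$ are locally free, and the filtered logarithmic de Rham complex of $\cV$ computes the Hodge filtration on the cohomology of $\bV$. The restriction $\cV_{|D_i}$ is filtered by the eigenvalues $a$ of $R_i$, and $\Gr_F^p$ of the graded piece of index $a$ is locally free. The pairs $(p,a)$, counted with these ranks, form the \emph{local type} along $D_i$. The piece with $a=0$ is the filtered Deligne extension of the unipotent nearby cycles. The residue formulas are
\begin{equation}\label{eq:res}
c_1(\cV)=-\sum_i\tr(R_i)D_i,\qquad 2\ch_2(\cV)=\sum_{i,j}\tr(R_iR_j)\,D_i\cdot D_j .
\end{equation}
Summing over local types, we define $\beta(D_i):=\sum_{(p,a)}a(1-a)$ and
\[
\Theta:=\sum_p(2p+1-2c)\,c_1(\cE^p)+\sum_i\sum_{(p,a)}(2p+1-2c)\,a\,D_i .
\]
By \eqref{eq:res}, this class does not depend on $c$. It is twice the parabolic first Chern class of the Griffiths line bundle, and it commutes with pull-back.

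On a curve we call $\hgt\bV:=\deg\Theta$ the \emph{height}. It is additive, invariant under Tate twists, and multiplied by the degree under a base change. It vanishes if all Hodge indices are equal. The height of a complex $K$ of mixed Hodge modules on a curve is the alternating sum of the heights of the generic variations of the $\pH^jK$.

We denote the unipotent nearby and vanishing cycles by $\psi_1$ and $\phi_1$. Let $i$ be the inclusion of a smooth principal divisor and $j$ that of its complement. The standard triangles give, in the Grothendieck group,
\begin{equation}\label{eq:tri}
[P]=[j_*j^*P]+[\phi_1P]-[\psi_1P(-1)],\qquad [\phi_1P]=[\psi_1P]+[i^*P].
\end{equation}

\subsection{Spectra on the affine line}
Let $P$ be a mixed Hodge module on $\bC$ which equals $\bV[1]$ outside a finite set $S$. For $x\in S$, the spectrum $\Sp_xP$ consists of the Hodge indices of $\phi_{x,1}P$ and of the numbers $p+1-a$, for the pairs of the local type at $x$ with $a\ne0$.

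The spectrum $\Sp_\infty P$ consists of the numbers $p+a$, for all pairs of the local type at $\infty$, and of every integer $p$ counted $\chi^p(\bC,P)$ further times. \emph{Its multiplicities are non-negative.} Indeed, $H^i(\bC,P)=0$ for $i\ne-1,0$, and $H^{-1}(\bC,P)$ is a mixed Hodge substructure of $\psi_{\infty,1}P$.

For a spectrum we set $\Var\Sp:=\sum_{\nu\in\Sp}(\nu-c)^2\ge0$. The next computation is close to those of \cite{DS}.

\begin{lemma}\label{l:line}
$\Var\Sp_\infty P+\beta(\infty)=\hgt\bV+\sum_{x\in S}\bigl(\Var\Sp_xP+\beta(x)\bigr)$.
\end{lemma}

\begin{proof}
Let $r_p$ and $d_p$ be the rank and the degree of $\cE^p$. Let $\phi_x^p=\dim\Gr^p_F\phi_{x,1}P$, and let $\nu_x^p$ be the number of pairs $(p,a)$ at $x$ with $a\neq0$. By Riemann--Roch for the logarithmic de Rham complex and by \eqref{eq:tri},
\begin{equation}\label{eq:chip}
\chi^p(\bC,P)=d_{p-1}-d_p-r_p+\sum_{x\in S}(\phi_x^p+\nu_x^{p-1}).
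\end{equation}
Writing $q=p-c$, we get
\[
\Var\Sp_\infty P=\sum_{(p,a)\text{ at }\infty}(2qa+a^2)+\sum_p(2q+1)d_p+\sum_{x,p}\bigl(q^2\phi^p_x+(q+1)^2\nu_x^p\bigr).
\]
It remains to substitute
\[
2qa+a^2=(2q+1)a-a(1-a),\qquad (q+1)^2=(q+1-a)^2+(2q+1)a+a(1-a).\qedhere
\]
\end{proof}

We deduce an inequality of Arakelov type.

\begin{corollary}\label{c:arakelov}
Let $P$ be a mixed Hodge module on $\bC^*$ whose generic variation $\bV$ has Hodge indices in $[0,n-1]$. Let $\mu$ be the total dimension of its vanishing cycles. Then $\hgt\bV\le n^2\mu/4$, and $\hgt\bV=0$ if $\mu=0$.
\end{corollary}

\begin{proof}
We may assume that $P$ is an intermediate extension and, after a cyclic base change, that $\bV$ is unipotent at $0$ and $\infty$. Extend $P$ by zero to $\bC$. Then $\Sp_0P$ consists of the Hodge indices of $\bV$. Moreover $H^{-1}(\bC,P)=0$, so $\Sp_\infty P$ consists of the same numbers and of the $\mu$ Hodge indices of $H^0(\bC,P)$. The latter lie in $[0,n]$ by \eqref{eq:chip}. Apply Lemma \ref{l:line} with $c=n/2$.
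\end{proof}

\subsection{Families of punctured lines}
Let $B$ be a smooth projective curve, and let $B^\circ=B\setminus\Sigma$ with $\Sigma$ finite. Let $w_1,\dots,w_r\colon B^\circ\to\bC^*$, $r\ge1$, be regular functions with disjoint graphs. Let $\cM$ be a mixed Hodge module on $B^\circ\times\bC^*$ whose cohomology sheaves are locally constant on the graphs, and which equals $\bV[2]$ on their complement. We denote by $w$ the coordinate of $\bC^*$ and by $\varpi$ the projection to $B$.

The family $(\bP^1;0,\infty,w_1,\dots,w_r)$ extends to a family of stable pointed curves over $B$. The components of its fibres over $\Sigma$ are called \emph{vertices}, and their nodes \emph{edges}. In each of these trees, the path from $0$ to $\infty$ is called the \emph{axis}. An edge $e$ has a local equation $xy=s^{k_e}$. Let $T_e$ be the monodromy of $\bV$ along its vanishing loop.

\begin{proposition}\label{p:height}
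Assume that:
\begin{enumerate}
\item[(i)] $\bV$ is unipotent around the vertices and around $w=0,\infty$, and $T_e$ is unipotent for all edges of the axes;
\item[(ii)] for $b\in B^\circ$, the spectra of $\cM_{|\{b\}\times\bC^*}[-1]$ at the points $w_i(b)$ are concentrated at $c$.
\end{enumerate}
Then
\[
\hgt(\varpi_*\cM)\ \ge\ \frac1{4\pi^2}\sum_ek_e\sum_{\zeta}(\operatorname{Im}\zeta)^2,
\]
where $\zeta$ runs over the eigenvalues of $T_e$, with multiplicities.
\end{proposition}

\begin{proof}
A base change multiplies both sides by its degree, so we may assume that the $R^j\varpi_*\bV$ have unipotent local monodromies. Let $\varpi\colon Y\to B$ be the minimal resolution of the stable family. Each edge $e$ is replaced by a chain of $k_e-1$ curves of self-intersection $-2$. Let $\sigma=\sigma_0+\sigma_\infty+\sum_{i=1}^r\sigma_i$ be the sum of the sections, let $D=\sigma+\varpi^{-1}(\Sigma)$, and let $\omega=\omega_{Y/B}(\sigma)$. Then $\omega$ has degree zero on the sections and on the curves of the chains.

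Contracting all components off the axes gives a smooth surface on which $\d w/w$ trivializes $\omega_{Y/B}(\sigma_0+\sigma_\infty)$. The surface $Y$ is recovered from it by blowing up smooth points of fibres. Therefore
\begin{equation}\label{eq:omega}
\omega\sim\sum_{i=1}^r\sigma_i+\sum_E\kappa_EE,
\end{equation}
where $\kappa_E$ is the distance from the component $E$ to the axis, in the dual graph of the fibre of $Y$.

\smallskip
\noindent\emph{Step 1. Riemann--Roch.}
Put $\cK^p=R\varpi_*(\cE^{p-1}\otimes\omega)-R\varpi_*\cE^p\in K_0(B)$. Since $\Omega^1_Y(\log D)$ is an extension of $\omega$ by $\varpi^*\Omega^1_B(\log\Sigma)$, we have
\[
\chi^p(Y\setminus D,\bV)=\chi\bigl(\cK^{p-1}\otimes\Omega_B^1(\log\Sigma)\bigr)-\chi(\cK^p).
\]
By the Leray spectral sequence, the same equality holds with $\cK^p$ replaced by the extended $p$-th Hodge bundle of $R^1\varpi_*\bV-R^0\varpi_*\bV$, which has the same rank. The difference of their degrees is thus independent of $p$, and hence zero. So $h_0:=\hgt(\varpi_*\bV[2])$ equals $\sum_p(2p+1-2c)\deg\cK^p$.

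For a vector bundle $\cE$ on $Y$, Grothendieck--Riemann--Roch and $\omega\cdot\sigma=0$ give
\[
\deg R\varpi_*\cE=\ch_2(\cE)-\tfrac12c_1(\cE)\cdot\omega_{Y/B},\qquad
\deg R\varpi_*(\cE\otimes\omega)=\deg R\varpi_*\cE+c_1(\cE)\cdot\omega .
\]
By (i), residues with non-zero eigenvalues occur only on curves where $\omega$ has degree zero. In particular $c_1(\cV)\cdot\omega=0$, and we obtain
\[
h_0=2\ch_2(\cV)+c_1(\cV)\cdot\sigma+\Theta\cdot\omega .
\]

We evaluate the first two terms by \eqref{eq:res}. A section meets only vertices, so $\sigma_i$ contributes $-\beta(\sigma_i)\sigma_i^2$. Let $E_1,\dots,E_{k-1}$ be the chain of an edge $e$, with $k=k_e$. On the generalized eigenspace of $T_e$ with residue $a\in[0,1)$, the residue along $E_j$ is the fractional part $\{ja\}$, and $ka\in\bZ$. We have
\[
\Bigl(\sum_j\{ja\}E_j\Bigr)^2=-\sum_{j=0}^{k-1}\bigl(\{(j+1)a\}-\{ja\}\bigr)^2=-k\,a(1-a),
\]
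since $ka$ of the differences equal $a-1$ and the others equal $a$. Let $\beta_e=\sum a(1-a)$, summed over the eigenvalues of $T_e$. It vanishes on the axes, and
\begin{equation}\label{eq:h0}
h_0=-\sum_{i=1}^r\beta(\sigma_i)\sigma_i^2-\sum_ek_e\beta_e+\Theta\cdot\omega .
\end{equation}

\smallskip
\noindent\emph{Step 2. The sections.}
By (ii), a pair $(p,a)$ along $\sigma_i$ with $a\neq0$ has $a=\frac12$ and $2p+1=2c$. Hence $\Theta\cdot\sigma_i$ is the height of $\psi_1\cM$ along $\sigma_i$. Again by (ii), the height of $\phi_1\cM$ is zero. So \eqref{eq:tri} gives $\hgt(\varpi_*\cM)=h_0-\sum_{i=1}^r\Theta\cdot\sigma_i$.

The class $\Theta$ has degree zero on the curves of the chains. Indeed, a neighbourhood of a node has a finite cover by a bidisc on which $\bV$ becomes unipotent, and its Hodge bundles extend to this bidisc. Also $-\sigma_i^2=\sum_E\kappa_E\,E\cdot\sigma_i$, by \eqref{eq:omega} and $\omega\cdot\sigma_i=0$. From \eqref{eq:omega} and \eqref{eq:h0} we now get
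\begin{equation}\label{eq:vertices}
\hgt(\varpi_*\cM)=\sum_{E\text{ vertex}}\kappa_E\Bigl(\Theta\cdot E+\sum_{\sigma_i\cap E\neq\emptyset}\beta(\sigma_i)\Bigr)-\sum_ek_e\beta_e .
\end{equation}

\smallskip
\noindent\emph{Step 3. The trees.}
Let $E$ be a vertex off the axis, and let $e$ be its edge towards the axis. Choose a coordinate on $E$ with this node at $\infty$. Let $\Psi$ be the nearby cycles of $\cM$ on the fibre of $Y$ which contains $E$. Push $\Psi$ forward by the contraction of this fibre onto $E$, and restrict to $E\setminus\{\infty\}=\bC$. The result $P_E$ is a mixed Hodge module, because it is the nearby cycle module on the contracted surface. Its generic variation has height $\Theta\cdot E$.

We compute the spectra of $P_E$ at finite points $x$ by the second relation in \eqref{eq:tri}.

Let $x=\sigma_i\cap E$. The local type at $x$ is the one along $\sigma_i$. The stalk $i_x^*P_E$ is the limit of the stalks along $\sigma_i$, since the stratification is a product near $x$. Thus $\Sp_xP_E$ is concentrated at $c$.

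Let $x$ be a node leading to a further vertex $E'$. The local types of $P_E$ at $x$ and of $P_{E'}$ at $\infty$ are both read off the fibre at the centre of the bidisc of Step 2. The two loops have opposite orientations, so these types correspond by $(p,a)\mapsto(p,\{-a\})$. Next, $i_x^*P_E$ is the cohomology of $\Psi$ on the curve contracted to $x$, and $R\Gamma(\bC,P_{E'})$ is the cohomology of $\Psi$ on an open subset of that curve. The restriction map respects mixed Hodge structures. It is an isomorphism, because on a nearby fibre it is the restriction from a disc to a smaller disc containing the same marked points. Therefore $\Sp_xP_E=\Sp_\infty P_{E'}$.

Put $v_e:=\Var\Sp_\infty P_E$. Lemma \ref{l:line} now reads
\[
\Theta\cdot E+\sum_{\sigma_i\cap E\ne\emptyset}\beta(\sigma_i)=(v_e+\beta_e)-\sum_{e'}(v_{e'}+\beta_{e'}),
\]
where $e'$ runs over the other edges of $E$. Since $\kappa$ increases by $k_e$ across $e$, formula \eqref{eq:vertices} becomes
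\[
\hgt(\varpi_*\cM)=\sum_{e\text{ off the axes}}k_e\,v_e .
\]
The spectrum $\Sp_\infty P_E$ has non-negative multiplicities, and its non-integral elements $\nu$ give the eigenvalues $\exp(\pm2\pi i\nu)\ne1$ of $T_e$. Since $2c\in\bZ$, we have $4\pi^2(\nu-c)^2\ge\sin^2(2\pi\nu)$. This proves the inequality.
\end{proof}

\section{The genus of polar curves}\label{s:genus}

Let $U\subset(\bC^*)^r$ be a closed smooth irreducible subvariety of dimension $n$. For $\lambda\in\bC^r$, let $\theta_\lambda=\sum\lambda_j\,\d z_j/z_j$, restricted to $U$. These forms span every cotangent space. Hence
\[
I:=\{(x,[\lambda])\in U\times\bP^{r-1}\mid\theta_\lambda(x)=0\}
\]
is a projective bundle over $U$, of dimension $r-1$. The projection $\rho\colon I\to\bP^{r-1}$ has degree $(-1)^n\chi(U)$ by \cite{FK, Hu}. Since $I$ is smooth and irreducible, the zeros of a general $\theta_\lambda$ are non-degenerate and avoid any given proper closed subset of $U$.

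\begin{theorem}\label{t:genus}
Let $n\ge2$ and $\chi(U)\neq0$. For any line $L\subset\bP^{r-1}$, the sum of the geometric genera of the one-dimensional irreducible components of $\rho^{-1}(L)$ is at most $10\,n^2\,|\chi(U)|$.
\end{theorem}

We say that an invertible function on a smooth affine variety is \emph{good} if it has non-zero order along every boundary component of some normal crossing compactification. As $U$ is closed in the torus, the character $z^\lambda$ is good for all $\lambda\in\bZ^r$ outside finitely many hyperplanes. The following lemma is standard.

\begin{lemma}\label{l:good}
Let $u\colon W\to\bC^*$ be a good Morse function on a smooth affine variety of pure dimension $k\ge 1$, or the pull-back of such a function to a cyclic \'etale cover. Then $u$ has $(-1)^k\chi(W)$ critical points. The modules $\pH^j(u_*\bQ[k])$ with $j\neq0$ have no vanishing cycles. The vanishing cycles of $\pH^0(u_*\bQ[k])$ are the direct sum of those of the critical points.
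\end{lemma}

\begin{proof}
The logarithmic form $\d u/u$ has no zeros on the boundary, so the count follows from the logarithmic Gauss--Bonnet formula. It passes to covers.

Let $\cL$ be a general local system of rank one on $\bC^*$. Then $u^*\cL$, and also its twists by the characters of the cover, have non-trivial monodromy around all boundary components. Their cohomology therefore agrees with that with compact supports. By Artin vanishing, $H^*(W,u^*\cL)$ is concentrated in degree $k$. On the other hand, for a perverse sheaf $P$ on $\bC^*$, the cohomology of $P\otimes\cL$ is concentrated in degree $0$, and its dimension is the total dimension of the vanishing cycles of $P$. For $P=\pH^j(u_*\bQ[k])$, this total is thus $0$ if $j\ne0$, and $(-1)^k\chi(W)$ if $j=0$.

Computing $u_*$ through a proper extension of $u$ shows that the vanishing cycles of the critical points form a direct summand. By dimension, there is no other summand.
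\end{proof}

\subsection{Proof of Theorem \ref{t:genus}}
Put $\chi=|\chi(U)|$. By Bertini, the preimage $C$ of a general line is a smooth irreducible curve. It suffices to bound its genus $g$. Indeed, move $L$ in a one-parameter family of lines with general generic member. All components of the total space of the preimages have dimension at least $2$. So the one-dimensional components of $\rho^{-1}(L)$ lie in the unique component which dominates the parameter curve. After compactification and semistable reduction, they are dominated by distinct components of a fibre of arithmetic genus $g$.

\subsubsection{Cusps}
We take the general line to be spanned by general integer vectors $\lambda'$ and $\lambda$, chosen in this order. Put $b=z^{\lambda'}$ and $u=z^\lambda$. Then $C$ is the critical scheme of $(b,u)\colon U\to(\bC^*)^2$. We may assume the following three properties.

First, $b$ is a good Morse function on $U$.

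Second, $b\colon C\to\bC^*$ is finite. Indeed, the punctures of $C$ are general points of the boundary divisors of a fixed compactification of $I$, and $b$ has non-zero order along these divisors.

Third, $u$ is a good Morse function on the general fibre of $b$. Indeed, we choose $u$ good on a compactification of $U$ on which $b$ is a morphism, and the general fibre of $b$ is transversal to $C$.

Let $k_x$ be the local degree of $b_{|C}$ at $x$. As $C$ has at least two punctures, Riemann--Hurwitz gives $2g\le\sum_{x\in C}(k_x-1)$. At each of the $\chi$ critical points of $b$, the tangent to $C$ is the vector dual to $\theta_\lambda$ under the Hessian of $b$. It is not isotropic, since $\lambda$ is general, and so $k_x=2$. We call the other points with $k_x\ge2$ \emph{cusps}. We shall prove that
\begin{equation}\label{eq:cusps}
\sum_{x\text{ cusp}}(k_x+1)\le2\pi^2n^2\chi .
\end{equation}
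Then $2g\le(1+2\pi^2n^2)\chi\le20n^2\chi$, as required.

Near a cusp $x$ there are coordinates $(y,b)$, and $C=\{\partial_yu=0\}$ is a smooth scheme. Hence the restriction of $u$ to the fibre of $b$ has corank one and Milnor number $k_x$. It is a singularity of type $A_{k_x}$. Up to a common sign, its monodromy eigenvalues $\zeta$ are the non-trivial $(k_x+1)$-th roots of unity, so
\begin{equation}\label{eq:Ak}
\sum_\zeta(\operatorname{Im}\zeta)^2=\tfrac12(k_x+1).
\end{equation}

\subsubsection{An upper bound for the height}
Let $U_m=\{w^m=u\}\subset U\times\bC^*$ and $\Phi=(b,w)\colon U_m\to(\bC^*)^2$. Put $\cM^j=\pH^j(\Phi_*\bQ[n])$. After a finite base change $B\to\bP^1$ in the variable $b$, and restriction to an open set $B^\circ$, the module $\cM=\cM^0$ is of the form considered in Proposition \ref{p:height}, with $\bV=R^{n-2}\Phi_*\bQ$. By Lemma \ref{l:good}, hypothesis (ii) holds with $c=(n-1)/2$, which is the spectral number of a Morse point in $n-1$ variables.

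To obtain (i), first perform this construction with $m=1$. Choose $m$ so that the $m$-th powers of all $T_e$, and of the monodromies around $u=0,\infty$, are unipotent. For this $m$, a vanishing loop on a new axis is a circle $|w|=\text{const}$ which covers $m$ times a vanishing loop on an old axis. Its monodromy is therefore unipotent, as is the monodromy around $w=0,\infty$. A further base change makes $\bV$ unipotent around the vertices. Let $\eta$ be the degree of the resulting map $B\to\bP^1$.

For $j\neq0$, the module $\cM^j$ is smooth on $B^\circ\times\bC^*$ by Lemma \ref{l:good}. So $[\varpi_*\cM^j]=[\psi_1\cM^j(-1)]-[\psi_1\cM^j]$, with nearby cycles taken at $w=0$, and this class has height zero. It follows that $\hgt(\varpi_*\cM)=\eta\,\hgt(b_*\bQ_{U_m}[n])$. Lemma \ref{l:good} for $b$ on $U_m$ and Corollary \ref{c:arakelov} now give
\begin{equation}\label{eq:upper}
\hgt(\varpi_*\cM)\le\eta\,m\,n^2\chi/4 .
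\end{equation}

\subsubsection{A lower bound for the height}
Let $x'\in U_m$ lie over a cusp $x$, and let $\Phi(x')=(b_0,w_0)$. Fix a point of $B$ over $b_0$, with local coordinate $s$ such that $b-b_0=s^\epsilon$. The $k_x$ critical points which merge at $x'$ have critical values among the $w_i(s)$. Along $C$ we have $\d w=(\partial_bw)\,\d b$, so these values are $w_0+O(s^\epsilon)$.

The boundary of a Milnor ball at $x'$ is a trivial fibration over a neighbourhood of $(b_0,w_0)$. Consider a small circle near $w_0$, in a nearby $w$-line, which encloses all these $k_x$ values. By Mayer--Vietoris, the non-unipotent part of the $A_{k_x}$ monodromy is a direct summand of the monodromy of $\bV$ along this circle. Distinct points $x'$ give independent summands.

In particular, the $k_x$ values are not all given by the same section, since around one section the eigenvalues are $\pm1$ by (ii). The edges which separate all of them from $0$ and $\infty$ then satisfy $\sum k_e=\min\ord_s(w_i-w_j)\ge\epsilon$, the minimum being over the sections in question. The vanishing loop of each such edge is a circle as above.

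We sum over the points of $B$ above $b_0$, over the $m$ points $x'$ above $x$, and over the cusps. Proposition \ref{p:height} and \eqref{eq:Ak} give
\[
\hgt(\varpi_*\cM)\ge\frac{\eta\,m}{8\pi^2}\sum_{x\text{ cusp}}(k_x+1).
\]
Together with \eqref{eq:upper}, this proves \eqref{eq:cusps}. \qed

\section{The optimal bound for the Morse indices}\label{s:bound}

We return to the notation of Section \ref{s:index}. Let $n=\dim V$, and let $\delta$ be the degree of $\overline V\subset\bP^N$. Denote by $\mathfrak m_V(d)$ the maximum of $\sum_{p\in H^\infty}m_{(p,\alpha),V}$ over all $\alpha\in\bP^1$ and all polynomials $f$ of degree at most $d$ which are not constant on $V$.

\begin{theorem}\label{t:bound}
Let $n\ge2$. There are constants $C',C''>0$, depending only on $V$, such that for all sufficiently large $d$,
\[
\delta d^n-C'd^{\,n-1+\frac1n}\ \le\ \mathfrak m_V(d)\ \le\ \delta d^n-C''d^{\,n-1+\frac1n}.
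\]
For $V=\bC^n$, the same inequalities hold for the largest Morse index of a single attractor at infinity. For any $V$ and $f$, the attractors at infinity with $\alpha\notin\cF$ have total index at most $\delta d^{n-1}+O(d^{n-2})$.
\end{theorem}

All implied constants below depend only on $V$.

\subsection{Linear systems attached to $f$}
Fix a dense open set $V^\circ\subset V$ and a closed embedding of $V^\circ$ in a torus such that some character has a non-degenerate critical point. For instance, take an affine open set with generators $y_j$ of its coordinate ring, such that all $y_j$ equal $\frac12$ at a point where $y_1,\dots,y_n$ are local coordinates. Invert all $y_j$ and $1-y_j$, and use the character $\prod_{j\le n}y_j(1-y_j)$.

Fix a smooth projective compactification $Z$ of $V^\circ$, with normal crossing boundary $\partial Z$, which maps to $\bP^N$. Let $H$ be the pull-back of $H^\infty$. Fix an ample divisor $A\ge K_Z+\partial Z+nH$, and put $\cL=dH+A$. Then $\cL^n=\delta d^n+O(d^{n-1})$.

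Given $f$, choose general linear functions $\ell_1,\dots,\ell_n$, and take for $\ell$ a general linear combination of them. They define a finite map $\Pi\colon\overline V\to\bP^n$ of degree $\delta$. Its ramification locus contains no component of $\Gamma_V$, as one sees by choosing $\ell$ first. Define rational functions $\xi_i$ on $V$ by $\d f=\sum\xi_i\,\d\ell_i$.

If $g$ is a polynomial of degree at most $k$, then $\d g$ is a section of $\Omega^1_Z(\log\partial Z)(kH)$. Hence $\omega_0=\d\ell_1\wedge\dots\wedge\d\ell_n$ is a section of $K_Z+\partial Z+nH$, and the spaces of $n$-forms
\[
W:=\langle\xi_1\omega_0,\dots,\xi_n\omega_0\rangle,\qquad W':=\sum_j\ell_jW+f\cdot H^0(K_Z+\partial Z+nH)
\]
are subspaces of $H^0(\cL)$. Let $Y\to Z$ resolve their base ideals. On $Y$ we write $\cL=M+E=M'+E'$, where $M,M'$ are the base point free parts and $E,E'$ the fixed parts of $W,W'$. The class $M'-M$ is effective, because $\ell_1W\subset W'$.

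The system $M$ defines the morphism $[\xi]\colon Y\to\bP^{n-1}$, so $M^n=0$. The general fibre $\Gamma$ of this morphism has class $M^{n-1}$ and is the normalization of $\overline\Gamma_V$. By Theorem \ref{t:formula}, a branch at infinity with $\alpha\notin\cF$ has $\ord_\gamma t\le h_\gamma$. These branches contribute in total at most
\[
H\cdot\Gamma\le H\cdot\cL^{n-1}=\delta d^{n-1}+O(d^{n-2}).
\]
This proves the last assertion of the theorem.

For the upper bound we may now assume that $\alpha=0\in\cF$. Let $S$ be the non-empty set of branches at infinity with this value, and put
\[
m_0=\sum_{\gamma\in S}\ord_\gamma t,\qquad R=\sum_{\gamma\in S}h_\gamma,\qquad \Delta=\cL^n-m_0 .
\]
It suffices to find $\varepsilon>0$ such that, for large $d$, the assumption
\begin{equation}\label{eq:absurd}
\Delta\le\varepsilon\,d^{\,n-1+\frac1n}
\end{equation}
leads to a contradiction.

Each $\gamma\in S$ meets a prime divisor of $Y$ transversally at a general point. Let $v_\gamma$ be the valuation of this divisor. By Theorem \ref{t:formula}(a),
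\[
v_\gamma(H)=h_\gamma,\qquad \min_iv_\gamma(\xi_i)=\ord_\gamma t,\qquad v_\gamma(f)=\ord_\gamma t-h_\gamma .
\]
A section of $K_Z+\partial Z+nH$, viewed as a section of $\cL$, vanishes on $dH$. Hence
\begin{equation}\label{eq:vE}
v_\gamma(E)\ge\ord_\gamma t+dh_\gamma,\qquad v_\gamma(E')\ge\ord_\gamma t .
\end{equation}
Since $E\cdot\Gamma=\cL\cdot M^{n-1}\le\cL^n$, it follows that
\begin{equation}\label{eq:three}
1\le R\le\Delta/d,\qquad \cL^n-\cL\cdot M^{n-1}\le\Delta,\qquad M'\cdot M^{n-1}\le\Delta .
\end{equation}
Let $a_\gamma-1$ be the value of $v_\gamma$ on the ramification divisor $K_Y-\Pi^*K_{\bP^n}$. Thus $a_\gamma$ is the log discrepancy of the restriction of $v_\gamma$ to $\bP^n$. We estimate $\sum_Sa_\gamma$ in two ways.

\subsection{The log discrepancies are small}
Let $\Omega$ be a product of $n-2$ factors equal to $M$ or $M'$. By \eqref{eq:three} and \eqref{eq:absurd}, for large $d$,
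\[
0\le(M'-M)\cdot\cL\cdot\Omega\le\Delta,\qquad \cL^2\cdot\Omega\ge\cL^n-\Delta\ge\Delta .
\]
The Hodge index theorem gives $(M'-M)^2\cdot\Omega\le\Delta$. So the sequence $M'^i\cdot M^{n-i}$ has second differences at most $\Delta$. Its first term is $0$ and its second term is at most $\Delta$. Therefore $M'^n\le n^2\Delta$.

Embed $U=V^\circ\setminus\{f\ell=0\}$ in a torus by adding the coordinates $f$ and $\ell$. A general character of $V^\circ$ has a non-degenerate critical point in $U$, so $\chi(U)\ne0$. The $|\chi(U)|$ zeros of a general form $\theta_\lambda$ on $U$ avoid the zeros of $\omega_0$ and the base locus of $W'$. They are isolated common zeros of the $n$ elements $f\ell\,\theta_\lambda\wedge\bigwedge_{j\ne i}\d\ell_j$ of $W'$. Hence
\[
|\chi(U)|\le M'^n\le n^2\Delta .
\]

Being a general fibre, $\Gamma$ has no component in a fixed proper closed subset of $Y$. On $\Gamma$ we have $t\ell=\sum\xi_i\ell_i$. The right hand side is a fixed rational function, which is not zero because $\ell$ has poles on $S$. So every component of $\Gamma$ meets $U$. It gives a one-dimensional component of $\rho^{-1}(L)$, where $L$ is the line spanned by the characters $f$ and $\ell$. Theorem \ref{t:genus} and adjunction yield $K_Y\cdot\Gamma\le20n^4\Delta$.

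On the other hand, $K_Y\cdot\Gamma\ge\sum_S(a_\gamma-1)-(n+1)H\cdot\Gamma$, and $\#S\le R\le\Delta$. We conclude that
\begin{equation}\label{eq:small}
\sum_{\gamma\in S}a_\gamma\le21n^4\Delta+O(d^{n-1}).
\end{equation}

\subsection{The log discrepancies are large}\label{ss:interp}
Put $k=\lceil d^{1-1/n}\rceil$ and $k'=\lceil2d^{2-1/n}\rceil$. Then $k\le d$ and $k^{n-1}k'\ge2d^n$. By \eqref{eq:absurd}, we also have $(k+k')\Delta/d=O(\varepsilon d^n)$.

Blow up $\bP^n$ along a general hyperplane of $H^\infty$, which contains none of the centres of the $v_\gamma$. Let $\widehat\bP$ be the result, and let $P$ be the fibre class of the pencil $\widehat\bP\to\bP^1$. Put $Q=kH+k'P$. We work on a smooth model $\widehat Y\to Y$ which maps to $\widehat\bP$, and we claim that $Q-E$ is big.

Since $P^2=0$, we have $Q^n\ge n\delta k^{n-1}k'\ge2n\delta d^n$. Next,
\[
\sum_{j=1}^{n-1}E\cdot\cL^j\cdot M^{n-1-j}=\cL^n-\cL\cdot M^{n-1}\le\Delta,
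\]
so $E\cdot H^j\cdot M^{n-1-j}\le\Delta/d^j$ for $j\ge1$. The push-forward of $P$ to $Y$ is $H$. Therefore
\[
E\cdot(Q+M)^{n-1}\le\cL^n+2^n(k+nk')\Delta/d<2\delta d^n
\]
for small $\varepsilon$ and large $d$. We may assume that $A$ was chosen very ample, so that $\cL$ is base point free. For $0\le i<m$, multiplication by general sections of $\cL$ and $M$ then embeds $H^0(E,mQ-iE)$ into $H^0(E,m(Q+M))$. Asymptotic Riemann--Roch gives, as $m\to\infty$,
\[
h^0(m(Q-E))\ge\frac{m^n}{n!}\bigl(Q^n-nE\cdot(Q+M)^{n-1}\bigr)-o(m^n),
\]
which proves the claim.

Take a non-zero section of $mQ$ which vanishes on $mE$. Its norm defines a divisor $G\in|\delta mQ|$ on $\widehat\bP$ with $v_\gamma(G)\ge m\,v_\gamma(E)$. Write $G=G'+\nu\widehat H$, where $\widehat H$ is the strict transform of $H^\infty$ and is not a component of $G'$. By degree, $\nu\le\delta m(k+k')$.

Since $\widehat H\simeq\bP^{n-1}$ is a fibre of the pencil, $G'$ restricts to it as a hypersurface of degree $\delta mk$. So $G'$ has multiplicity at most $\delta mk$ at every point of $\widehat H$. The log canonical threshold is at least the inverse of the multiplicity \cite[\S9.5]{Laz}, whence $v_\gamma(G')\le\delta mk\,a_\gamma$. With \eqref{eq:vE} we obtain
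\[
\ord_\gamma t\le v_\gamma(E)\le\delta k\,a_\gamma+\delta(k+k')h_\gamma .
\]
Summing over $S$ and using \eqref{eq:three} gives $\delta k\sum_Sa_\gamma\ge m_0-O(\varepsilon d^n)$. For small $\varepsilon$ and large $d$ this implies
\[
\sum_{\gamma\in S}a_\gamma\ge\tfrac12\,d^{\,n-1+\frac1n}.
\]
If moreover $21n^4\varepsilon<\frac14$, this contradicts \eqref{eq:small} and \eqref{eq:absurd}. The upper bound of Theorem \ref{t:bound} is proved.

\subsection{Extremal polynomials}
For integers $k,r\ge2$, consider the polynomial of degree $kr$ on $\bC^n$
\[
g(x,y_1,\dots,y_{n-1})=\sum_{i=1}^{n-1}\bigl(x^{r-1}y_i-y_{i-1}^r\bigr)^k+y_{n-1}^{kr},\qquad y_0:=1 .
\]
Let $p\in H^\infty$ be the point at infinity of the $x$-axis. In the chart $x=1$ we have $y_0=z$, and the functions $u_i=y_i-y_{i-1}^r$ together with $z$ are coordinates at $p$. Give $z$ weight $1$ and each $u_i$ weight $r^n$. Up to terms of higher weight, $y_i=z^{r^i}$ and $\tilde g=\sum u_i^k+z^{kr^n}$.

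Fix a finite linear projection $\Pi\colon\overline V\to\bP^n$ which preserves $H^\infty$. Choose the coordinates so that $p$ is a general point of $H^\infty$, and put $f=g\circ\Pi$. At a point $q$ over $p$, the normalization of $\overline V$ has coordinates $(u,\zeta)$ with $z=\zeta^{e}$, and its part $\zeta\ne0$ lies in $V$. The sum of these exponents $e$ over all $q$ is $\delta$.

For general $\ell$, the function $z\ell$ is a unit at $q$. After multiplying $\zeta$ by a unit we may assume that $\ell=\zeta^{-e}$. Give $\zeta$ weight $1$ and $u_i$ weight $er^n$. Then, up to a constant factor,
\[
f=\zeta^{-ekr}\varphi,\qquad \varphi=\sum u_i^k+c_0\,\zeta^{ekr^n}+\text{terms of higher weight},\quad c_0\neq0 .
\]
The equations of the polar curve are $\partial_{u_i}\varphi=0$, and they are reduced since $\ell$ is general. After the substitution $u=\zeta^{er^n}u'$ they take the form $u_i'^{\,k-1}=O(\zeta)$. They thus define a curve of degree $(k-1)^{n-1}$ over the $\zeta$-disc along which $u'\to0$. On this curve, $f$ has order $ek(r^n-r)$ in $\zeta$, and $t=\d f/\d\ell$ has order $e(kr^n-kr+1)$. By \eqref{eq:ordt}, at least
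\[
\delta\,(k-1)^{n-1}(kr^n-kr+1)\ \ge\ \delta\,(kr)^n\Bigl(1-\frac{n-1}k-\frac1{r^{n-1}}\Bigr)
\]
Morse points escape with value $\alpha=0$. For $r=\lceil d^{1/n}\rceil$ and $k=\lfloor d/r\rfloor$, this is $\delta d^n-O(d^{\,n-1+1/n})$. If $V=\bC^n$, all these points converge to the single attractor $(p,0)$. This ends the proof of Theorem \ref{t:bound}. \qed

\section{Examples}

\subsection{Example}\label{ex:false}
Let $f=w(x+x^2y)$ on $\bC^3$, and let $\ell=ax+by+cw$ with $abc\ne0$. The equations
\[
w(1+2xy)=ta,\qquad wx^2=tb,\qquad x(1+xy)=tc
\]
show that the polar curve is parametrized by $x\neq0$:
\[
y=\frac{ax^2-b}{2bx},\quad w=\frac{ax^2+b}{2cx},\quad t=\frac{x(ax^2+b)}{2bc},\quad f=\frac{(ax^2+b)^2}{4bc},\quad \ell=2ax .
\]
So $f_t$ has three Morse points, two of which have affine limits. The third follows the branch $x\to0$ and converges to $p=[0;-c;b;0]$ with $\alpha=b/4c$. We have $\ell(p)=0$, and the index is $h_\gamma=1$, in agreement with Theorem \ref{t:formula}(b). Since $\ord_\gamma(f-\alpha)=2$, formula \eqref{eq:MT} gives $3$. Adding squares of new variables to $f$ gives examples of case (b) on every $\bC^n$ with $n\ge3$.

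On the surface $X=\{w=xy\}$, take $f=x$ and the same $\ell$. The polar curve is the line $x=-b/c$, and the only Morse point, given by $y=(t^{-1}-a)/c$, escapes to infinity. The polar curve lies in a fibre of $f$, so the right hand side of \eqref{eq:MT} is infinite.

\subsection{Example}\label{ex:total}
The upper bound of Theorem \ref{t:bound} does not extend to the sum over all values $\alpha$. Let $g$ be a general binary form of degree $k\ge2$, let $r=k^2$, and consider on $\bC^2$ the polynomial
\[
f=g(x^{r+1}y-1,\ xy^{r+1}),\qquad d=k(r+2).
\]
The map $(v,w)=(x^{r+1}y,xy^{r+1})$ is an unramified covering of $(\bC^*)^2$ of degree $r(r+2)$, and $g(v-1,w)$ has no critical point in $(\bC^*)^2$. The only critical point of $f$ on the axes is the origin. It is an ordinary $(r+2)$-fold point, and it attracts $(r+1)^2$ Morse points.

A general fibre of $g(v-1,w)$ in $(\bC^*)^2$ has Euler characteristic $-k^2$. So the first Betti number of a general fibre of $f$ is at least $1+r(r+2)k^2$. By \cite[Corollary 2.6]{MT2}, the function $f_t$ has at least this many Morse points. Therefore at least
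\[
r(r+2)(k^2-1)=d^2-O(d^{4/3})
\]
Morse points escape to infinity. For large $k$ this exceeds the bound $d^2-C''d^{3/2}$, which holds for each single value $\alpha$.

\begin{thebibliography}{MRW}

\bibitem[BKL]{BKL} E. Becerra, L. Katzarkov, E. Lupercio, {\it The geometry of spectral variance}, arXiv:2612.15244.

\bibitem[CH]{CH} M. Cornalba, J. Harris, {\it Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

\bibitem[DS]{DS} M. Dettweiler, C. Sabbah, {\it Hodge theory of the middle convolution}, Publ. Res. Inst. Math. Sci. 49 (2013), 761--800.

\bibitem[EF]{EF} D. Eriksson, G. Freixas i Montplet, {\it Spectrum of singularities, analytic torsion and Calabi--Yau degenerations}, arXiv:2609.12849.

\bibitem[EV]{EV} H. Esnault, E. Viehweg, {\it Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. 86 (1986), 161--194.

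\bibitem[FEM]{FEM} T. de Fernex, L. Ein, M. Musta\c t\u a, {\it Multiplicities and log canonical threshold}, J. Algebraic Geom. 13 (2004), 603--615.

\bibitem[FK]{FK} J. Franecki, M. Kapranov, {\it The Gauss map and a noncompact Riemann--Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. 104 (2000), 171--180.

\bibitem[GP]{GP} J. Gwo\'zdziewicz, A. P\l oski, {\it Formulae for the singularities at infinity of plane algebraic curves}, Univ. Iagel. Acta Math. 39 (2001), 109--133.

\bibitem[He]{He} C. Hertling, {\it Frobenius manifolds and moduli spaces for singularities}, Cambridge Tracts in Mathematics 151, Cambridge University Press, 2002.

\bibitem[Hu]{Hu} J. Huh, {\it The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013), 1245--1266.

\bibitem[Ko]{Ko} J. Koll\'ar, {\it Sharp effective Nullstellensatz}, J. Amer. Math. Soc. 1 (1988), 963--975.

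\bibitem[Lan]{Lan} A. Langer, {\it Logarithmic orbifold Euler numbers of surfaces with applications}, Proc. London Math. Soc. 86 (2003), 358--396.

\bibitem[Laz]{Laz} R. Lazarsfeld, {\it Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LW]{LW} A. Libgober, J. Wood, {\it Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. 32 (1990), 139--154.

\bibitem[MRW]{MRW} L. Maxim, J.I. Rodriguez, B. Wang, {\it A Morse theoretic approach to non-isolated singularities and applications to optimization}, J. Pure Appl. Algebra 226 (2022), 106865.

\bibitem[MT1]{MT1} L. Maxim, M. Tib\u ar, {\it Euclidean distance degree and limit points in a Morsification}, Adv. in Appl. Math. 152 (2024), 102597.

\bibitem[MT2]{MT2} L. Maxim, M. Tib\u ar, {\it Morse numbers of complex polynomials}, arXiv:2307.04032. Statements and numbering refer to the arXiv version.

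\bibitem[Mo]{Mo} T. Mordant, {\it Griffiths heights and pencils of hypersurfaces}, arXiv:2212.11019.

\bibitem[Pa]{Pa} S.G. Park, {\it Indeterminacy of period map and Griffiths heights for hypersurfaces}, arXiv:2610.34429.

\bibitem[Sa]{Sa} M. Saito, {\it Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990), 221--333.

\bibitem[Sc]{Sc} J. Sch\"urmann, {\it Characteristic classes of mixed Hodge modules}, arXiv:0907.0584.

\bibitem[Ti]{Ti} M. Tib\u ar, {\it Local linear Morsifications}, arXiv:2307.04773.

\end{thebibliography}
\end{document}
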